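# Inverse boundary value problem for the Helmholtz equation: frequency-uniform Lipschitz stability and the resolution threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a piecewise constant wavespeed in three dimensions from the Dirichlet-to-Neumann map at one frequency $\omega$. For $N$ cells, Beretta, de Hoop, Faucher and Scherzer bounded the Lipschitz constant by $\omega^{-2}\exp(K(1+k^2)N^{4/7})$, where $k$ is the largest wavenumber. Under the same hypotheses, we show that raising the frequency lowers the exponent. Once the cells exceed a fixed multiple of the wavelength, the constant is $O(N^{1/6})$ uniformly in $\omega$. For cubes of side $h$, matching upper and lower bounds show that the exponent has order $(\sqrt3\pi/h-2k)_+$, up to algebraic factors in the constant. We also give an estimate for arbitrary contrast, and show that exponential growth in $\omega$ can then occur.

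## 1. Introduction

This paper concerns the determination of a discontinuous wavespeed $c$ in a domain $\Omega\subset\mathbb R^3$ from the Dirichlet-to-Neumann map of $-\Delta-\omega^2c^{-2}$. We ask how fine a model can be recovered stably at a given frequency.

Uniqueness goes back to Sylvester and Uhlmann [18]. Stability is logarithmic [3] and in general no better [15]. It becomes Lipschitz for coefficients that are constant on the cells of a known partition [4, 6]. Let $B_1\le c^{-2}\le B_2$ and $k=\omega\sqrt{B_2}$. At frequencies that are nonresonant for all such wavespeeds, Beretta, de Hoop, Faucher and Scherzer [5] bounded the Lipschitz constant for cells of size $r_0$ by
$$\omega^{-2}\exp\big(K(1+k^2)r_0^{-12/7}\big).\tag{1.1}$$
For $N$ cubes the power in the exponent is $N^{4/7}$, and this is still the bound quoted in [1]. The lower bound of [6] has the power $N^{1/5}$.

The growth of (1.1) with frequency, which also occurs in [16], is noted in [5] to be unsatisfactory. For Schrödinger potentials bounded independently of $k$, stability improves with $k$ [12]. Kow, Salo and Zou [13] describe the stable and unstable singular values of the linearized problem. The closest nonlinear result is due to Liimatainen, Salo and Trad [14]. They prove Lipschitz stability for uniformly bounded potentials whose difference has bandwidth $O(k^{2/3})$. This allows about $k^2$ unknowns, whereas $\Omega$ contains about $k^3$ cells of wavelength size.

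Under the hypotheses of [5], Theorem 2.10 replaces (1.1) by
$$K(\omega^{-2}+B_2)\,r_0^{-1/2}\exp\big(K(r_0^{-1}-k/K)_+\big).$$
For cubes of side $h$, Theorem 3.2 shows that the true order of the exponent is $(\sqrt3\pi/h-2k)_+$ in the whole range of $h$ and $k$. The transition from algebraic to exponential growth therefore takes place at $4/\sqrt3$ cells per wavelength.

The hypothesis of [5] on the frequency restricts the contrast $B_2-B_1$. Without it, our estimate holds with an extra factor of at most $\exp(Kk^{4/3}\log(2+k))$. Proposition 3.4 shows that a factor $e^{k/K}$ can then be necessary. We do not determine the optimal power of $k$, between $1$ and $4/3$, in that setting.

The proofs use solutions adapted to Gaussian weights, whose remainders are estimated together in Hilbert–Schmidt norm. Several ingredients have precedents. Products of solutions are treated as a perturbed Fourier system in [2], averaging over phases is used in [11], and Gaussian transforms of the unknown appear in [9]. Near the threshold we pass from bounded to exponentially growing solutions by real interpolation. A continuation with a similar purpose is obtained in [10] by a $\bar\partial$ method.

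## 2. Stability with full Dirichlet-to-Neumann data

### 2.1. Direct problem and a priori data

Let $\mathbb B_r$ be the ball of radius $r$ about the origin. We choose the unit of length so that the Lipschitz domain $\Omega$ lies in $\mathbb B_1$. Let $0<B_1<B_2$ and $\omega>0$.

**Assumption 2.1.** For $j=1,2$, we have $B_1\le c_j^{-2}\le B_2$ in $\Omega$, and $0$ is not a Dirichlet eigenvalue of $\Delta+\omega^2c_j^{-2}$.

**Assumption 2.2.** Up to a null set, $\Omega$ is the disjoint union of open sets $D_1,\dots,D_N$, and $c_1^{-2}-c_2^{-2}$ is constant on each of them. In every ball of radius $r_0\le1$ centred on $\partial D_i$, the set $D_i$ is, after a rotation, the region above an $L$-Lipschitz graph.

The next condition is the one imposed in [5]. We assume it only where stated.

**Assumption 2.3.** The interval $[\omega^2B_1,\omega^2B_2]$ contains no Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

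Constants denoted by $C$ or implicit in $\lesssim$ are absolute. Constants $K$ depend only on $\Omega$ and $L$, unless otherwise indicated. Unmarked norms are $L^2$ norms, $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\hat g(\xi)=\int ge^{i\xi\cdot x}dx$. Put
$$k=\omega\sqrt{B_2},\qquad M=\omega^2(B_2-B_1),\qquad V_j=(\omega^2c_j^{-2}-k^2)1_\Omega,\qquad f=V_1-V_2 .$$
Thus $|V_j|\le M\le k^2$. Let $\Lambda_j$ be the Dirichlet-to-Neumann maps, and let $\varepsilon$ be the norm of $\Lambda_1-\Lambda_2:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$.

If $(\Delta+k^2+V_j)u_j=0$ in $\mathbb B_2$, then Alessandrini's identity, the trace theorem and Caccioppoli's inequality give
$$\Big|\int fu_1u_2\Big|=|\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle|\le K(1+k^2)\,\varepsilon\,\|u_1\|_{L^2(\mathbb B_2)}\|u_2\|_{L^2(\mathbb B_2)}.\tag{2.1}$$

The following bound on eigenvalue gaps is elementary; compare [7].

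**Lemma 2.4.** *Assumption 2.3 implies $M\le K(1+k)$. If $\overline\Omega$ is a union of cubes of a lattice $h_0\mathbb Z^3$, it implies $M\le8\pi^2/h_0^2$.*

*Proof.* The number $k_0^2=k^2-M/2$ is at distance at least $M/2$ from the spectrum. For a fixed $\chi\in C_c^\infty(\Omega)$ of norm one, it follows that
$$M/2\le\|(\Delta+k_0^2)(\chi e^{ik_0x_1})\|\le K(1+k).$$
In the second case, the functions $\prod_i\sin(\pi m_ix_i/h_0)$ are Dirichlet eigenfunctions. By Gauss's theorem, every integer $8j+3$ with $j\ge0$ is a sum of three odd squares. ∎

### 2.2. Products of solutions with Gaussian weights

Fix $1\le\tau\le\beta$, and set
$$\rho=k+\beta,\qquad\sigma=\rho\sqrt\tau,\qquad\mathcal A=\{b\in\mathbb R^3:10\beta\le|b|\le200\beta\}.$$
For $b\in\mathcal A$, define
$$\phi_b=\tfrac\tau2|x|^2+b\cdot x,\qquad P_b=e^{-\phi_b}(\Delta+k^2)e^{\phi_b},\qquad \mathcal K_b=\{v\in L^2(\mathbb R^3):P_bv=0\}.$$
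For $\zeta\in\mathbb C^3$, put $p(\zeta)=\zeta\cdot\zeta-k^2$, $X(\zeta)=|p(\zeta)|^2+\sigma^2$, and
$$e^b_\zeta(x)=(\tau/\pi)^{3/4}e^{-\tau|x-x_\zeta|^2/2+i\operatorname{Re}\zeta\cdot x},\qquad x_\zeta=-(\operatorname{Im}\zeta+b)/\tau .$$
This unit vector is a multiple of $e^{-\phi_b+i\zeta\cdot x}$, so $P_be^b_\zeta=-p(\zeta)e^b_\zeta$. With Lebesgue measure $d\zeta$, we have the standard formulas
$$v=(2\pi\tau)^{-3}\int\langle v,e^b_\zeta\rangle e^b_\zeta\,d\zeta,\qquad|\langle e^b_\zeta,e^b_{\zeta'}\rangle|=e^{-|\zeta-\zeta'|^2/(4\tau)}.\tag{2.2}$$
Cylindrical coordinates about $y\ne0$ show that, for any $F\ge0$ on $\mathbb C$,
$$\int_{\mathbb R^3}F(p(\eta+iy))\,d\eta\le\frac{\pi}{2|y|}\int_{\mathbb C}F.\tag{2.3}$$

Let $\delta$ be the Dirac mass on $\mathbb C$, and let $\nu_b$ be the measure $\delta(p(\zeta))\,d\zeta$ restricted to $|x_\zeta|\le3$. Write
$$\|v\|_X^2=\tau^{-3}\int X(\zeta)|\langle v,e^b_\zeta\rangle|^2d\zeta .$$
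Fix $\chi\in C_c^\infty(\mathbb B_{3/2})$ equal to one on $\mathbb B_1$.

**Lemma 2.5.** *Let $V$ be real with $|V|\le M\le\sigma/6$. There is a linear map $T:\mathcal K_b\to L^2(\mathbb B_3)$ such that $(P_b+V)(v+Tv)=0$ in $\mathbb B_3$ and*
$$\|Tv\|\le\|v\|,\qquad\|\chi v\|_X\lesssim\sigma\|v\|,\qquad\|\chi Tv\|_X\lesssim M\|v\|.\tag{2.4}$$
*Moreover, for all $v\in L^2(\mathbb R^3)$,*
$$\int|\langle v,e^b_\zeta\rangle|^2d\nu_b\lesssim\frac{\tau^2}{\rho^2}\|v\|^2,\qquad\nu_b(\mathbb C^3)\lesssim\frac{\tau^3}\beta.\tag{2.5}$$

*Proof.* We have $P_b=\sum a_j^2+k^2$, where $a_j=\partial_j+\partial_j\phi_b$ and $[a_i,a_j^*]=2\tau\delta_{ij}$. For compactly supported $v\in H^2$, this gives the classical identity for quadratic Carleman weights,
$$\|P_b^*v\|^2=\|P_bv\|^2+8\tau\big(\|\nabla v\|^2+\|v\nabla\phi_b\|^2\big).\tag{2.6}$$
Also,
$$\|\nabla v\|^2=\int(k^2+|\nabla\phi_b|^2)|v|^2-\operatorname{Re}\langle P_b^*v,v\rangle .$$
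On $\mathbb B_3$ we have $7\beta\le|\nabla\phi_b|\le203\beta$. Hence, for $v\in C_c^\infty(\mathbb B_3)$,
$$\|P_b^*v\|^2\ge4\sigma^2\|v\|^2-8\sigma\|P_b^*v\|\|v\|.$$
It follows that $\sigma\|v\|\le3\|P_b^*v\|$, and then that $\sigma\|v\|\le6\|(P_b^*+V)v\|$. By duality, $P_b+V$ has a right inverse $S$ on $L^2(\mathbb B_3)$ of norm at most $6/\sigma$. Set $T=-SV$. Then $\sigma\|Tv\|\le6M\|v\|$ and $\|P_bTv\|\le2M\|v\|$.

For any $u$ with $u,P_bu\in L^2(\mathbb B_3)$, Caccioppoli's inequality gives $\|\nabla u\|_{L^2(\mathbb B_2)}\lesssim\rho\|u\|+\rho^{-1}\|P_bu\|$. By (2.2) and (2.6),
$$\|\chi u\|_X\lesssim\|P_b^*(\chi u)\|+\sigma\|\chi u\|\lesssim\|P_bu\|+\sigma\|u\|.$$
This proves (2.4).

On the support of $\nu_b$ we have $|\operatorname{Im}\zeta|\ge7\beta$ and $|\zeta|^2=k^2+2|\operatorname{Im}\zeta|^2\gtrsim\rho^2$. The bound on the mass follows from (2.3). Solving $p=0$ for a coordinate of largest modulus shows that balls of radius $r$ have $\nu_b$-measure $\lesssim r^4/\rho^2$. Schur's test, applied to the Gram kernel in (2.2), gives the first inequality in (2.5). ∎

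Every $Z\in\mathbb C^3\setminus\{0\}$ can be written in a suitable real orthonormal basis as
$$Z=\lambda(1,it,0),\qquad\lambda\in\mathbb C,\quad0\le t\le1.\tag{2.7}$$
To see this, multiply $Z$ by a phase that makes $Z\cdot Z\ge0$. Note that $|\lambda|\le|Z|\le\sqrt2|\lambda|$ and $t|\lambda|\le|\operatorname{Im}Z|$.

**Lemma 2.6.** *For nonzero $Z,\zeta\in\mathbb C^3$, $a\in\mathbb C$ and $Y>0$,*
$$\int_{SO(3)}\frac{dR}{|Z\cdot R\zeta-a|^2+Y}\lesssim\frac1{|Z||\zeta|\sqrt Y}.$$

*Proof.* We may take $Z=(1,it,0)$ and $\zeta=(1,it',0)$. Represent $R$ by a quaternion $q$ uniformly distributed on $S^3$. Then
$$Z\cdot R\zeta=(1-tt')(q_0^2-q_3^2)+(1+tt')(q_1^2-q_2^2)+2i\big((t-t')q_0q_3+(t+t')q_1q_2\big).$$
Split the coordinates of $q$ into two pairs, of lengths $\sqrt s$ and $\sqrt{1-s}$. Then $s$ is uniform on $[0,1]$ and independent of the two polar angles. For each of the following splittings, $Z\cdot R\zeta$ is affine in $s$ when the angles are fixed.

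If $tt'\le1/2$, use $(q_0,q_1),(q_2,q_3)$. The real part of the slope is at least $2(1-tt')\ge1$. If $tt'\ge1/2$, use $(q_1,q_2),(q_0,q_3)$. The slope has modulus at least $(t+t')-(1-tt')\ge\sqrt2-1/2$. Integration in $s$ proves the claim. ∎

For a pair $\zeta_1,\zeta_2\in\mathbb C^3$, we use the variables
$$Z=\zeta_1+\zeta_2=\xi-2i\tau z,\qquad w=\tfrac12(\zeta_1-\zeta_2),\qquad\kappa^2=k^2-\tfrac14Z\cdot Z,$$
with $z,\xi\in\mathbb R^3$. Call $\Xi\in[\tau,3\rho]$ *admissible* if $|\operatorname{Im}\kappa|\le4\beta$ on
$$E=\{(z,\xi):|z|\le2,\ |\xi|\le\Xi\}.$$
On $E$ we have $\operatorname{Re}\kappa^2\ge k^2-\Xi^2/4$ and $|\operatorname{Im}\kappa^2|\le2\Xi\tau$. The identity $2(\operatorname{Im}\kappa)^2=|\kappa^2|-\operatorname{Re}\kappa^2$ then shows that the following choices are admissible:

* **(A1)** $\Xi=\rho$. Here one treats $k\le2\beta$ and $k\ge2\beta$ separately.
* **(A2)** $\Xi=2k+\tau$, provided $\beta^2\ge k\tau$.
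* **(A3)** $\Xi=2k/(1+\eta)\ge\tau$, provided $\beta/\tau$ is large enough in terms of $\eta>0$.

Let $\psi(y)=\tau^{-3/2}\int_{\mathcal A}e^{-2|b+y|^2/\tau}db$. The leading term and the remainders will be governed, respectively, by
$$m_-(Z)=\int_{11\beta\le|\operatorname{Im}w|\le199\beta}\delta(p(\zeta_1))\,\delta(p(\zeta_2))\,dw,\qquad m_+(Z)=\int_{\mathbb C^3}\frac{\psi(\operatorname{Im}w)\,dw}{X(\zeta_1)X(\zeta_2)}.$$

**Lemma 2.7.** *Let $\Xi$ be admissible, $m_0=\beta/(\rho^2|Z|)$ and $\ell=\log(2+\beta)$. The following hold almost everywhere.*

*(a) $m_-\gtrsim m_0$ on $E$.*

*(b) $m_+\lesssim\langle z\rangle^4\beta\tau^{-1/2}m_0$.*

*(c) If $\beta\ge\max\{k,8\tau\}$ and $\Xi=\rho$, then $m_+\lesssim\ell^3(m_-1_E+m_0)$ for $|z|\le2$.*

*Proof.* In the basis (2.7), write $w=(w_0-itr,r,s)$ with $w_0,r,s\in\mathbb C$. Then $Z\cdot w=\lambda w_0$ and
$$p(Z/2\pm w)=s^2-\Pi_\pm(r),\qquad\Pi_\pm(r)=\kappa^2-w_0^2\mp\lambda w_0+2itw_0r-(1-t^2)r^2.\tag{2.8}$$

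(a) Both values of $p$ vanish exactly when $w_0=0$ and $s^2=\kappa^2-(1-t^2)r^2$. Their complex Jacobian in $(w_0,s)$ is $4\lambda s$. Thus $m_-$ is the integral of $|4\lambda s|^{-2}$ with respect to area in $r$, over the allowed part of this curve.

We claim that the allowed part contains all points above the rectangle
$$11\beta\le\operatorname{Im}r\le12\beta,\qquad|\operatorname{Re}r|\le a:=\max\{\beta,\ |\kappa||Z|/(28\rho)\}.$$
On $E$ we have $|Z|\le7\rho$, $|\kappa|\le5\rho$ and $t|Z|\le6\beta$. Hence $ta\le2\beta$ and $a\le\max\{\beta,|\kappa|/4\}$. If $|\kappa|\le100\beta$, then $|s|\le137\beta$. Otherwise $|r|\le|\kappa|/2$, and admissibility gives
$$\operatorname{Re}s^2\ge|\kappa|^2/2,\qquad|\operatorname{Im}s^2|\le20\beta|\kappa|,$$
so that $|\operatorname{Im}s|\le15\beta$. Since $\operatorname{Im}w=(-t\operatorname{Re}r,\operatorname{Im}r,\operatorname{Im}s)$, the claim follows.

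On the rectangle, $|s|\lesssim|\kappa|+\beta\lesssim\rho$. Also $a\gtrsim(|\kappa|+\beta)|Z|/\rho$. These bounds prove (a). Keeping only $|\operatorname{Re}r|\le\beta$, we further obtain
$$m_-\gtrsim\frac{\beta^2}{|Z|^2Q}\quad\text{on }E,\qquad Q:=|\kappa|^2+(1-t^2)\beta^2.\tag{2.9}$$

(b) Write $X_j=X(\zeta_j)$. Since $p(\zeta_1)-p(\zeta_2)=2Z\cdot w$,
$$\frac1{X_1X_2}=\sum_{j=1}^2\frac1{X_j(X_1+X_2)}\lesssim\sum_{j=1}^2\frac1{X_j(|Z\cdot w|^2+X_j)}.\tag{2.10}$$
We have $|Z\cdot w|=|Z\cdot\zeta_j-Z\cdot Z/2|$ and $\psi(\operatorname{Im}w)\lesssim\langle z\rangle^4\langle\operatorname{Im}\zeta_j/\beta\rangle^{-4}$. As $X$ is rotation invariant, Lemma 2.6 yields
$$m_+\lesssim\frac{\langle z\rangle^4}{|Z|}\int\frac{\langle\operatorname{Im}\zeta/\beta\rangle^{-4}}{|\zeta|X(\zeta)^{3/2}}\,d\zeta .$$
It suffices to bound the integral by $C\beta^2/(\rho\sigma)$. By (2.3), the integral of $X^{-3/2}$ in $\operatorname{Re}\zeta$ is $\lesssim(\sigma|\operatorname{Im}\zeta|)^{-1}$. For $k\le\beta$, the bound follows from $|\zeta|\ge|\operatorname{Im}\zeta|$.

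For $k\ge\beta$, the same calculation bounds the part $|\zeta|\ge k/2$ by $C\beta^2/(k\sigma)$. On the rest, $X^{3/2}\gtrsim k^4\sigma$, which gives a contribution $\lesssim\beta^3/(k^2\sigma)$.

(c) Now $m_0\asymp(\beta|Z|)^{-1}$. We split the integral into three parts.

If $|\operatorname{Im}w|\ge400\beta$, the bound for $\psi$ used in (b) holds with an extra factor $\beta^{-1}$. This part contributes $O(m_0)$.

Next suppose that $|\operatorname{Im}w|\le400\beta$ and $\max|\zeta_j|\ge10^4\beta$. For the larger of the two vectors, $X\gtrsim(\beta+|Z|)^4$. The integral of $1/X$ over $|\operatorname{Im}\zeta|\le402\beta$ is $\lesssim\ell\beta^2$: use (2.3) for $|\zeta|\le10^4\beta$, and $X\gtrsim|\zeta|^4$ elsewhere. This part contributes $O(\ell m_0)$.

In the remaining part, $|w|,|Z|,|\kappa|\lesssim\beta$. The coefficients in (2.8) show that
$$\max_{|r|\le\beta}|\Pi_\pm(r)|\gtrsim Q.$$
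Indeed, the leading coefficient suffices for $t\le1/2$. For $t\ge1/2$, use also $|\kappa|^2\le|\Pi_\pm(0)|+C\beta|w_0|$. By factoring $\Pi_\pm$, we see that for each $a>0$ the set $\{|r|\le C\beta:|\Pi_\pm(r)|\le a\}$ has area $\lesssim a\beta^2/Q$. Integrating over discs of radius $C\beta$, we get
$$\int\frac{ds}{|s^2-\Pi_\pm|^2+\sigma^2}\lesssim\frac{\ell}{|\Pi_\pm|+\sigma},\qquad\int\frac{dr}{|\Pi_\pm|+\sigma}\lesssim\frac{\ell\beta^2}Q,\qquad\int\frac{dw_0}{|\lambda w_0|^2+\sigma^2}\lesssim\frac\ell{|Z|^2}.$$
The first bound uses $s^2$ as a variable, and the second uses dyadic level sets. By (2.10), this part contributes $\lesssim\ell^3\beta^2/(|Z|^2Q)$.

On $E$ we apply (2.9). Off $E$ we have $|Z|\ge\beta\ge2|\operatorname{Im}Z|$. Thus $t\le1/\sqrt2$ and $Q\ge\beta^2/2$, and the contribution is $O(\ell^3m_0)$. ∎

Put $g=e^{\tau|x|^2}f$. Let $\mathcal D$ be the supremum of $|\int fu_1u_2|$ over $b\in\mathcal A$ and all solutions of $(\Delta+k^2+V_j)u_j=0$ in $\mathbb B_3$ with
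$$\|e^{-\phi_b}u_1\|_{L^2(\mathbb B_3)}\le1,\qquad\|e^{-\phi_{-b}}u_2\|_{L^2(\mathbb B_3)}\le1.\tag{2.11}$$
Set $\gamma=\beta/\sqrt\tau$. In the situation of Lemma 2.7(c), we also allow $\gamma=\ell^3+\beta e^{-\tau/4}$. In either case, let $\theta=\gamma M^2/\sigma^2$.

**Proposition 2.8.** *Let $\Xi$ be admissible. Suppose that, for some $\Xi_0\in[\tau,\Xi]$ and $a_0>0$,*
$$\int_{|\xi|\le\Xi_0}|\hat g|^2\ge a_0\int_{\mathbb R^3}|\hat g|^2.\tag{2.12}$$
*If $\theta$ and $1/\tau$ are small enough in terms of $a_0$, then*
$$\|f\|^2\le C(a_0)\,\Xi_0\,\frac\beta\tau\,\mathcal D^2 .$$

*Proof. Step 1: a fixed weight.* Fix $b$, and put $J(\zeta_1,\zeta_2)=\int ge^b_{\zeta_1}e^{-b}_{\zeta_2}$. Since $\gamma\ge1$, we may assume $M\le\sigma/6$. Let $T_1,T_2$ be given by Lemma 2.5 for $(b,V_1)$ and $(-b,V_2)$.

The bilinear form $\int g(v_1+T_1v_1)(v_2+T_2v_2)$ on $\mathcal K_b\times\mathcal K_{-b}$ has norm at most $4\mathcal D$. It differs from $\int gv_1v_2$ by three terms, each containing some $T_j$. In these terms, multiply both factors by $\chi$ and expand them by (2.2). Each term becomes the form with kernel $\tau^{-3}J/\sqrt{X_1X_2}$ on $L^2(d\zeta_1)\times L^2(d\zeta_2)$, composed with two bounded maps. By (2.4), the product of the norms of these maps is $\lesssim M\sigma$. Hence the squared Hilbert–Schmidt norm of the difference is at most
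$$CM^2\sigma^2\tau^{-6}\iint\frac{|J|^2}{X_1X_2}\,d\zeta_1d\zeta_2 .$$

Now evaluate the forms on the packets. For the difference, apply the first inequality of (2.5) in both variables. For the full form, apply it in one variable and use the mass bound in the other. We obtain
$$\iint|J|^2d\nu_b\,d\nu_{-b}\lesssim\frac{\tau^5}{\rho^2\beta}\mathcal D^2+\frac{M^2}{\sigma^2}\iint\frac{|J|^2}{X_1X_2}\,d\zeta_1d\zeta_2.\tag{2.13}$$

*Step 2: averaging.* Define
$$G(z,\xi)=\tau^{3/4}\int g(x)e^{-\tau|x-z|^2+i\xi\cdot x}dx .$$
Multiplying the two Gaussians gives
$$|J|^2=\pi^{-3}\tau^{3/2}e^{-2|b+\operatorname{Im}w|^2/\tau}|G(z,\xi)|^2,\qquad d\zeta_1d\zeta_2=8\tau^3\,dz\,d\xi\,dw.$$
Integrate (2.13) over $b\in\mathcal A$. On the left, retain only $(z,\xi)\in E$, $11\beta\le|\operatorname{Im}w|\le199\beta$ and $|b+\operatorname{Im}w|\le\sqrt\tau$. These conditions imply $b\in\mathcal A$ and $|x_{\zeta_j}|\le3$. After division by $\tau^6$,
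$$\int_E|G|^2m_-\lesssim\frac{\beta^2}{\rho^2\tau}\mathcal D^2+\frac{M^2}{\sigma^2}\int|G|^2m_+.\tag{2.14}$$
The left side is finite, because $J$ is bounded and the measures $\nu_b$ have bounded mass.

*Step 3: absorption.* Let $W(\xi)=(\tau+|\xi|)^{-1}$ and $\|g\|_*^2=\int|\hat g|^2W$. Up to an absolute factor, $\int|G|^2dz$ is the convolution of $|\hat g|^2$ with the Gaussian density of covariance $\tau I$. Since $W(\xi+\eta)\le(1+|\eta|/\tau)W(\xi)$,
$$\int|G|^2W\lesssim\|g\|_*^2,\qquad\int_{|\xi|\le\Xi}|\hat g|^2W\,d\xi\lesssim\int_{\mathbb R^3}\int_{|\xi|\le\Xi}|G|^2W\,d\xi\,dz.\tag{2.15}$$
The same property of $W$ gives $\|ag\|_*\lesssim\|a\|_{H^3}\|g\|_*$. Take $a=\tau^{3/4}\chi e^{-\tau|x-z|^2}$. For $|z|\ge2$ its $H^3$ norm is $\lesssim(\tau|z|)^4e^{-\tau(|z|-3/2)^2}$, and therefore
$$\int_{|z|\ge2}\int\langle z\rangle^4|G|^2W\,d\xi\,dz\lesssim e^{-\tau/4}\|g\|_*^2.\tag{2.16}$$

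We have $|Z|^{-1}\gtrsim W$ on $E$ and $|Z|^{-1}\lesssim W$ off $E$. For either choice of $\gamma$, Lemma 2.7 and (2.15)–(2.16) give
$$\int|G|^2m_+\lesssim\gamma\Big(\int_E|G|^2m_-+\frac\beta{\rho^2}\|g\|_*^2\Big).$$
For small $\theta$, the first term is absorbed in (2.14). Using Lemma 2.7(a) and (2.15)–(2.16) again, we find
$$\int_{|\xi|\le\Xi}|\hat g|^2W\lesssim\frac\beta\tau\mathcal D^2+(\theta+e^{-\tau/4})\|g\|_*^2 .$$
As $W$ is radially decreasing, (2.12) bounds the left side below by $a_0\|g\|_*^2$. We absorb the last term and use $\|f\|^2\le\|g\|^2\lesssim a_0^{-1}\Xi_0\|g\|_*^2$. ∎

### 2.3. Frequency-uniform Lipschitz stability estimate

The partition enters only through (2.12).

**Lemma 2.9.** *Under Assumption 2.2, there is $K_0=K_0(L)\ge4$ such that (2.12) holds with $a_0=1/2$ and $\Xi_0=K_0(\tau+r_0^{-1})$.*

*Proof.* Let $s=(\tau+r_0^{-1})^{-1}$, and let $a\in\mathbb R^3$ satisfy $|a|\le s/4$. Cover the $|a|$-neighbourhood $U_i$ of $\partial D_i$ by balls of radius $s/2$, centred on $\partial D_i$ and with bounded overlap. In each ball, $U_i$ has volume at most $K|a|s^2$, $D_i$ has volume at least $s^3/K$, and $e^{2\tau|x|^2}$ varies by a bounded factor. Here $K=K(L)$. Thus
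$$\int_{U_i}e^{2\tau|x|^2}\le K\frac{|a|}s\int_{D_i}e^{2\tau|x|^2}.$$
If $f=f_i$ on $D_i$, then almost everywhere
$$|g(x+a)-g(x)|^2\lesssim e^{2\tau|x|^2}\sum_if_i^21_{U_i}(x)+\tau^2|a|^2|g(x+a)|^2 .$$
Hence $\|g(\cdot+a)-g\|^2\le K|a|s^{-1}\|g\|^2$. Average over $|a|\le1/\Xi_0$ and apply Plancherel's theorem. The fraction of $\|\hat g\|^2$ in $|\xi|\ge\Xi_0$ is then at most $K/K_0$. ∎

We can now prove the main stability estimate.

**Theorem 2.10.** *Under Assumptions 2.1 and 2.2,*
$$\|c_1^{-2}-c_2^{-2}\|_{L^2(\Omega)}\le K(\omega^{-2}+B_2)\,r_0^{-1/2}\exp\Big(K\Big(\frac1{r_0}-\frac kK\Big)_++K\mu\Big)\,\|\Lambda_1-\Lambda_2\|_{H^{1/2}\to H^{-1/2}},$$
*where $K=K(\Omega,L)$ and*
$$\mu=\min\{(M/k)^4,\ k^{4/3}\log(2+k)\}.$$
*Under Assumption 2.3, the term $K\mu$ can be omitted. The same is true whenever $M\le A(1+k)$, with $K$ depending also on $A$.*

*Proof.* With $K_1$ large, take
$$\tau=K_1(1+\mu)+(r_0^{-1}-k/K_0)_+,\qquad\beta=2K_0\tau,\qquad\Xi=\rho .$$
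Then $\Xi$ is admissible by (A1), and $\Xi_0=K_0(\tau+r_0^{-1})\le\Xi$.

If $\mu=(M/k)^4$, the first choice of $\gamma$ gives
$$\theta\le2K_0(M/k)^2\tau^{-1/2}\le2K_0K_1^{-1/2}.$$
Otherwise $\beta\ge\max\{k,8\tau\}$, and the second choice gives
$$\theta\le Kk^4\tau^{-3}\log^3\tau\le K(K_1^{-1}\log K_1)^3 ,$$
with $K$ independent of $K_1$. So Proposition 2.8 and Lemma 2.9 apply for a suitable $K_1=K_1(L)$. They yield $\|f\|\le K(\tau+r_0^{-1})^{1/2}\mathcal D$. By (2.1), $\mathcal D\le K(1+k^2)e^{K\tau}\varepsilon$. Division by $\omega^2$ gives the estimate.

If $M\le A(1+k)$, then $M\le k^2$ implies $M/k\le\max\{1,2A\}$, so $\mu$ is bounded. By Lemma 2.4, this covers Assumption 2.3. ∎

**Remark 2.11.** Only the difference of the coefficients has to be piecewise constant, and $K$ does not depend on the distance to the spectrum. Under Assumption 2.3, with $r_0$ comparable to $N^{-1/3}$, the stability constant is at most $K(\omega^{-2}+B_2)e^{KN^{1/3}}$. For $k\ge KN^{1/3}$ it is at most $KB_2N^{1/6}$.

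## 3. Sharpness of the stability constant

For a given partition, let $\mathcal C$ be the supremum of $\|c_1^{-2}-c_2^{-2}\|/\varepsilon$ over distinct wavespeeds that satisfy Assumption 2.1 and are constant on each cell.

Our lower bounds come from linearization. Let $q$ be constant on the cells, with $k^2-M<q<k^2$. Suppose that the Dirichlet spectrum of $\Delta+q$ is at distance at least $\Gamma\in(0,1]$ from zero. Suppose also that a real $f\ne0$, constant on the cells, satisfies
$$\Big|\int fu_1u_2\Big|\le\Theta\|f\|\|u_1\|\|u_2\|\tag{3.1}$$
for all $H^1(\Omega)$ solutions of $(\Delta+q)u_j=0$. Subtracting the harmonic extension shows that $\|u_j\|\le K(1+k^2)\Gamma^{-1}\|u_j\|_{H^{1/2}(\partial\Omega)}$. Apply Alessandrini's identity to $q+sf$ and $q$, and let $s\to0$. This gives
$$\omega^2\mathcal C\ge\frac{\Gamma^2}{K(1+k^2)^2\Theta}.\tag{3.2}$$

### 3.1. Estimates for uniform cubical partitions

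To reach $|\xi|=2k+\tau$, choice (A2) requires $\beta=\sqrt{k\tau}$. Direct use of (2.1) would then cost $e^{C\sqrt{k\tau}}$. The next lemma reduces this to $e^{C\tau}$.

**Lemma 3.1.** *Let $\tau\ge1$ and $\beta=\sqrt{k\tau}$. If $\tau/k$ and $M^2/(k\beta)$ are below a small absolute constant, then*
$$\mathcal D^2\le Kk^{14}e^{C\tau}\,\varepsilon\,\|f\|_{L^\infty}.$$

*Proof.* Let $b,u_1,u_2$ satisfy (2.11). Rotate so that $b=(\alpha,0,0)$, with $10\beta\le\alpha\le200\beta$. For integers $|m|\le3\alpha$, put $\Phi_m=2\min\{0,\alpha x_1-m\}$.

*Step 1: a Carleman estimate.* We claim that
$$\|e^{\Phi_m}v\|\le e^{C\tau}\|e^{\Phi_m}(\Delta+k^2+V_1)v\|,\qquad v\in C_c^\infty(\mathbb B_2).\tag{3.3}$$
We use the radial energy method, as in [8], with a distant centre. Let $R=a_1k/\beta$, with $a_1$ a small absolute constant. Taking $\tau/k$ small ensures $R\ge10$. Put $r=|x+(R,0,0)|$, so that $|r-R-x_1|\le4/R$ on $\mathbb B_2$.

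Choose a smooth $\varphi(r)$ vanishing at $r_m=R+m/\alpha$, with $\varphi'=2\alpha$ for $r\le r_m$ and $\varphi'=1$ for $r\ge r_m+\beta/k$. We can arrange that
$$1\le\varphi'\le2\alpha,\qquad|\varphi''|\lesssim k,\qquad|\varphi'''|\lesssim k^2/\beta\le k\beta .$$
Then $|\varphi-\Phi_m|\le C\tau$ on $\mathbb B_2$. The function $U=k^2+\varphi'^2-\varphi''$ satisfies $U\ge k^2/2$ and $|U'|\lesssim k\beta$. For small $a_1$, it follows that $(r^2U)'\ge rk^2/2$ when $r\le2R$.

Set $y=re^\varphi v$ and
$$F=re^\varphi(\Delta+k^2)v=y''-2\varphi'y'+Uy+r^{-2}\Delta_{S^2}y.$$
With norms taken on $S^2$,
$$\frac d{dr}\big(r^2\|y'\|^2+r^2U\|y\|^2-\|\nabla_{S^2}y\|^2\big)=(2r+4r^2\varphi')\|y'\|^2+(r^2U)'\|y\|^2+2r^2\operatorname{Re}\langle F,y'\rangle .$$
Integration in $r$ and the Cauchy–Schwarz inequality give
$$k\beta\|e^\varphi v\|^2\lesssim\|e^\varphi(\Delta+k^2)v\|^2 .$$
The potential is absorbed because $M^2/(k\beta)$ is small. This proves (3.3).

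*Step 2: decomposition into solutions.* Let $\chi_m=\chi_*(\alpha x_1-m)$, where $\chi_*$ is smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. The function $F_m=[\Delta,\chi_m]u_1$ is supported where $\Phi_m=0$. By (2.11) and Caccioppoli's inequality, $\|F_m\|_{L^2(\mathbb B_2)}\le k^2e^{C\tau}e^m$.

By (3.3) and duality, there is $w_m$ on $\mathbb B_2$ such that
$$(\Delta+k^2+V_1)w_m=F_m,\qquad\|e^{-\Phi_m}w_m\|\le k^2e^{C\tau}e^m .$$
We take $w_m=0$ when $F_m=0$ in $\mathbb B_2$. Put $m_*=\lceil2\alpha\rceil+1$. The functions
$$u_{1,m}=(\chi_m-\chi_{m+1})u_1-w_m+w_{m+1},\qquad -m_*\le m<m_*,$$
are solutions in $\mathbb B_2$, and their sum is $u_1$. With $H=k^2e^{C\tau}$, they satisfy
$$\|u_{1,m}\|\le He^m,\qquad\|e^{-2\alpha x_1}u_{1,m}\|\le He^{-m}.$$
Reversing $x_1$, we similarly decompose $u_2$ into solutions with $\|u_{2,n}\|\le He^n$ and $\|e^{2\alpha x_1}u_{2,n}\|\le He^{-n}$.

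By (2.1) and the Cauchy–Schwarz inequality,
$$\Big|\int fu_{1,m}u_{2,n}\Big|\le H^2\min\{Kk^2\varepsilon e^{m+n},\ \|f\|_{L^\infty}e^{-m-n}\}\le KkH^2\sqrt{\varepsilon\|f\|_{L^\infty}} .$$
Summing over the $O(k^2)$ pairs proves the lemma. ∎

For the rest of this subsection, $\overline\Omega$ is a union of cubes of a fixed lattice $h_0\mathbb Z^3$. We partition it into $N=|\Omega|/h^3$ cubes of side $h$, where $h_0/h\in\mathbb N$. Put
$$d=\Big(\frac{\sqrt3\,\pi}h-2k\Big)_+,\qquad k_0^2=k^2-\frac M2,\qquad\Gamma=\min\{1,\operatorname{dist}(k_0^2,\Sigma_0)\},$$
where $\Sigma_0$ is the Dirichlet spectrum of $-\Delta$.

**Theorem 3.2.** *The following estimates hold with $K=K(\Omega,A)$, and with $K$ depending also on $\eta$ in (ii). Assumption 2.3 implies both conditions on $M$, with $A=A(\Omega)$.*

*(i) If $M\le A(1+k)^{3/4}$, then for all $h$ and $k$,*
$$\frac{\Gamma^2}{K(k+h^{-1})^{7}}\;e^{d/K}\ \le\ \omega^2\mathcal C\ \le\ K(k+h^{-1})^{17}\,e^{Kd}.$$

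*(ii) If $M\le A(1+k)$ and $2kh\ge(1+\eta)\sqrt3\pi$ for some $\eta>0$, then $\mathcal C\le KB_2N^{1/6}$.*

*Proof.* The assertion about Assumption 2.3 is Lemma 2.4.

*Upper bounds.* Let $\tilde g$ equal, on each cube, the value of $g$ at its centre. For $\tau h\le1$, we have $\|g-\tilde g\|\lesssim\tau h\|g\|$. The Fourier transform of $\tilde g$ is a trigonometric sum multiplied by $\prod_i\frac{\sin(h\xi_i/2)}{h\xi_i/2}$. By Parseval's identity, at least a fraction $(2/\pi)^6$ of its squared norm lies in $[-\pi/h,\pi/h]^3$. Consequently, when $\tau h$ is small, (2.12) holds with an absolute $a_0$ for every $\Xi_0\ge\sqrt3\pi/h$.

Fix a small absolute $a_2>0$. If $d\ge a_2k$ or $k$ is bounded, then $h^{-1}\le K(1+d)$, and Theorem 2.10 gives the upper bound in (i). It also does so if $kh$ exceeds a suitable constant $K$. We may therefore assume that $k$ is large, $kh\le K$ and $d\le a_2k$. In particular $h^{-1}\le k$ and $dh\le3a_2$.

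Take $\tau=K_1+d$, $\beta=\sqrt{k\tau}$ and $\Xi_0=\Xi=2k+\tau$, which is admissible by (A2). With $\gamma=\beta/\sqrt\tau$,
$$\theta\le\frac{M^2}{k^{3/2}\tau}\le\frac{4A^2}{K_1},\qquad\frac{M^2}{k\beta}\le\frac{4A^2}{\sqrt{K_1}} .$$
Choose $K_1$ large, and then the lower bound on $k$ large. The quantities $\tau h$ and $\tau/k$ are then small as well. Proposition 2.8, Lemma 3.1 and $\|f\|_{L^\infty}\le h^{-3/2}\|f\|$ give
$$\|f\|^2\lesssim k^{3/2}\mathcal D^2\le Kk^{17}e^{Cd}\varepsilon\|f\| .$$
This is the upper bound in (i).

For (ii), Theorem 2.10 again covers bounded $k$ and large $kh$. Otherwise use (A3), with $\tau$ a large constant, $\beta=C(\eta)\tau$ and $\Xi_0=\Xi$. Then $\theta\le4A^2C(\eta)/\sqrt\tau$ is small. Proposition 2.8 and (2.1) give $\|f\|\le Kk^{5/2}\varepsilon\le Kk^2h^{-1/2}\varepsilon$.

*Lower bound.* We may assume $\Gamma>0$, and we apply (3.2) with $q=k_0^2$. Fix $R=R(\Omega)$ such that $\Omega$ contains a ball of radius $5R$. If $d<100/R$, the indicator of one cube satisfies (3.1) with $\Theta=h^{-3/2}$, which suffices.

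Otherwise $h<R/18$. Translate so that $0$ is the centre of a cube and $\mathbb B_{4R}\subset\Omega$. Put $n=\lfloor Rd/100\rfloor$ and
$$S(s)=\Big(\frac{\sin(Rs/(2n))}{Rs/(2n)}\Big)^{2n}.$$
This is the Fourier transform of an even continuous probability density $\varphi$ supported in $[-R,R]$. It satisfies $0\le S\le1$ and
$$S(s)\le e^{-2n}\Big(\frac d{8s}\Big)^2\qquad\text{for }|s|\ge d/8.\tag{3.4}$$

On the cube centred at $hj$, $j\in\mathbb Z^3$, let $f=\prod_i(-1)^{j_i}\varphi(hj_i)$. Then $f$ is supported in $\mathbb B_{3R}$. Poisson summation gives
$$\|f\|_{L^1}=\Big(\sum_{m\in\mathbb Z}S(2\pi m/h)\Big)^3\ge1,\qquad|\hat f(\xi)|\le\prod_{i=1}^3\sum_{m\text{ odd}}S(\xi_i-\pi m/h).$$
If $|\xi|\le2k+d/4$, then $|\xi_i|\le\pi/h-\sqrt3d/4$ for some $i$. Since $2\pi/h\ge d$, (3.4) shows that every factor is bounded and that this factor is $O(e^{-2n})$. Thus
$$|\hat f(\xi)|\lesssim e^{-2n}\|f\|\qquad\text{for }|\xi|\le2k+d/4.\tag{3.5}$$

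Let $(\Delta+k_0^2)u=0$ in $\Omega$, and put $\Psi(s)=S(s-k_0)+S(s+k_0)$. By finite propagation speed,
$$\cos(t\sqrt{-\Delta})(1_\Omega u)=\cos(tk_0)u\quad\text{in }\mathbb B_{3R},\qquad|t|\le R,$$
where the Laplacian acts on $\mathbb R^3$. Integrating against $2\varphi(t)\cos(k_0t)$, we obtain $u=\Psi(k_0)^{-1}\Psi(\sqrt{-\Delta})(1_\Omega u)$ in $\mathbb B_{3R}$, with $\Psi(k_0)\ge1$.

Split this Fourier multiplier at $|\xi|=k+d/8$. This writes $u=u^\flat+u^\sharp$ in $\mathbb B_{3R}$, where $u^\flat$ has spectrum in $|\xi|\le k+d/8$ and
$$\|u^\flat\|\le2\|u\|,\qquad\|u^\sharp\|\le2e^{-2n}\|u\| .$$
For two solutions, estimate $\int fu_1^\flat u_2^\flat$ by (3.5), and the other three terms by $\|f\|_{L^\infty}\le h^{-3/2}\|f\|$. We get (3.1) with $\Theta=Ch^{-3}e^{-2n}$. Now (3.2) completes the proof. ∎

**Remark 3.3.** The constant is algebraically bounded when $2kh\ge\sqrt3\pi$, including the case of equality. When $2kh\le(1-\eta)\sqrt3\pi$, both exponents in (i) are comparable to $N^{1/3}$. Under Assumption 2.3, $\Gamma\ge\min\{1,M/2\}$. The powers $7$ and $17$ have not been optimized.

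### 3.2. Layered media with large contrast

It is natural to ask whether Theorem 2.10 holds without the term $\mu$ for every contrast. It does not. The counterexample is a spherical quarter-wave mirror. Related layered media are used for the direct problem in [17].

**Proposition 3.4.** *Let $\Omega=\mathbb B_1$, and let $n$ be an odd positive integer. There is $K=K(n)$ with the following property. If $k\ge K$ and $k\le M\le k^2/2$, there is a partition into a central ball and concentric shells, all of radial width between $n/k$ and $4n/k$, for which*
$$\omega^2\mathcal C\ge K^{-1}k^{-21}e^{M/(Kk)}.$$

*Proof.* Put $k_1^2=k^2-3M/4$ and $k_2^2=k^2-M/4$. Starting at the centre, alternate layers of width $n\pi/(2k_j)$ on which $q_0=k_j^2$. Merge the last incomplete layer with its neighbour.

The operator $-\Delta-q_0$ has $O(k^3)$ Dirichlet eigenvalues below $2$. We can therefore choose $s\in[0,1]$ so that $q=q_0+s$ satisfies the conditions for (3.2) with $\Gamma\gtrsim k^{-3}$.

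Let $D_1=\mathbb B_a$ be the central cell. We claim that every solution satisfies
$$\|u\|_{L^2(D_1)}\le Kk^{9/2}e^{-M/(Kk)}\|u\|_{L^2(\Omega)}.\tag{3.6}$$
The proposition then follows from (3.2) with $f=1_{D_1}$. By orthogonality, it suffices to treat $u=r^{-1}y(r)Y_l$, where $Y_l$ is a spherical harmonic of degree $l$ and
$$y''+\big(q-l(l+1)r^{-2}\big)y=0,\qquad y\sim r^{l+1}\ \text{ as }r\to0 .$$
Fix a small $a_3=a_3(n)>0$.

Suppose that $l\ge a_3\sqrt M$. For large $k$, we have $y>0$ and $y''\ge l(l+1)y/(2r^2)$ on $(0,2a]$. A Wronskian comparison shows that $r^{-l/2}y$ increases there. Hence $y(r)\le2^{-l/2}y(2r)$ for $r\le a$. Since $\sqrt M\ge M/k$, this gives (3.6).

Suppose now that $l<a_3\sqrt M$. For the equation $y''+q_0y=0$, the transfer matrix of $(y,y'/k_1)$ across one period is $-\operatorname{diag}(\varrho^{-1},\varrho)$. Here $\varrho=k_2/k_1$, so that $\varrho-1\asymp M/k^2$.

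On $[1/4,3/4]$, the term $s-l(l+1)r^{-2}$ changes this matrix and its inverse by at most $K(1+a_3^2M)/k^2$ in the $\ell^\infty$ operator norm. This is below $(\varrho-1)/2$ for small $a_3$ and large $k$. Each forward period therefore preserves the cone $|v_2|\ge|v_1|$ and expands its vectors by at least $(1+\varrho)/2$. Each backward period does the same for the cone $|v_1|\ge|v_2|$.

From any point of $[0.45,0.55]$ there are at least $k/K$ periods within $[1/4,3/4]$ in either direction. On the latter interval, the equation gives $|y|+|y'|/k\lesssim k^{1/2}\|y\|$. Consequently
$$|y|+|y'|/k\le Kk^{1/2}e^{-M/(Kk)}\|y\|\qquad\text{on }[0.45,0.55].$$
Take a radial cutoff $\chi$ equal to one for $r\le0.45$ and zero for $r\ge0.55$. Then
$$\Gamma\|\chi u\|\le\|(\Delta+q)(\chi u)\|\le Kk^{3/2}e^{-M/(Kk)}\|u\|,$$
which proves (3.6). ∎

**Remark 3.5.** These partitions satisfy Assumption 2.2 with $r_0\asymp n/k$ and an absolute $L$. For large fixed $n$, Theorem 2.10 bounds $\omega^2\mathcal C$ by a power of $k$ when $M\le k(\log k)^{1/4}$. Proposition 3.4 excludes such a bound when $M/(k\log k)\to\infty$. The contrast range $M=O(k)$ is therefore optimal for algebraic stability, up to logarithms.
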